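# Long data blocks outperforming the single-bit optimum in index coding

Claude

*Autonomous unpublished manuscript*

**Abstract**

In index coding, a sender broadcasts to $n$ receivers, each of which wants one data block and already holds the blocks of its neighbors in a graph $G$. Let $\ell(G)$ be the length of an optimal, possibly non-linear, code for single-bit blocks, and let $\beta(G)$ be the optimal cost per bit for long blocks. Lubetzky and Stav asked whether long blocks can be cheaper. They can, but the largest ratios $\ell(G)/\beta(G)$ known so far are logarithmic in $n$.

We show that the ratio can be polynomial. We construct explicit undirected $n$-vertex graphs with $\ell(G)=\Omega(n^{1/93})\cdot\beta(G)$, where the saving is achieved by a simple linear code on long blocks. The gap persists against randomized codes, against joint encoding of many disjoint copies of the graph, and, with a smaller exponent, against all codes with blocks of up to $n^{1/200}$ bits. Thus non-linearity cannot substitute for block length.

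Linear entropy inequalities apply equally to every block length, so they cannot give such a separation alone. Our lower bound combines them with a strong data processing inequality, applied to parts of the broadcast that carry much less than one bit.

## 1 Introduction

Index coding was introduced by Birk and Kol [5] to model a server that broadcasts to caching clients. Each client holds part of the data and asks for another part, and the server uses the contents of the caches to shorten its transmission. We work with the graph formulation of Bar-Yossef, Birk, Jayram and Kol [3], allowing blocks of any length.

**Definition 1** (**index code**). *Let $G$ be a graph on a vertex set $V$, and let $N(v)$ be the set of neighbors of $v$. An* index code *for $G$ with* block length $t$ *and* length $L$ *is a map $E:(\{0,1\}^t)^V\to\{0,1\}^L$ such that, for each $v\in V$, the block $x_v$ is determined by $E(x)$ and $(x_w)_{w\in N(v)}$. The least such $L$ is denoted by $\ell_t(G)$, and we write $\ell(G)=\ell_1(G)$.*

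**Definition 2** (**broadcast rate**). *The* broadcast rate *of $G$ is $\beta(G)=\inf_t \ell_t(G)/t=\lim_{t\to\infty}\ell_t(G)/t$.*

**Example:** Let $G$ be the 5-cycle and $t=2$. Assign the two bits of each vertex to its two edges, and broadcast for every edge the XOR of the two bits assigned to it. This gives $\beta(C_5)\le 5/2$, whereas $\ell(C_5)=3$ (see [1]).

A code designer has two ways to go beyond linear codes on single bits: use non-linear maps, or use long blocks. Lubetzky and Stav [12] showed that the first can save a factor of $n^{1-\varepsilon}$. They singled out long blocks as the case most relevant to applications, and ended by asking whether $\ell_t(G)<t\cdot\ell(G)$ is possible. This is the direct sum question for index coding.

Alon, Hassidim, Lubetzky, Stav and Weinstein [1] answered it affirmatively. In the more general model where several receivers may request the same block, they obtained a ratio of $\Theta(\log n)$ between the two costs. Blasiak, Kleinberg and Lubetzky [6] gave further separations for graphs. They also found graphs with $\beta(G)=3$ and $\chi(\overline G)=\Omega(n^{1/4})$; since $\ell(G)\ge\log_2\chi(\overline G)$, these too have a logarithmic ratio. It was recently shown that the existence of a strict improvement over a given code is undecidable [2, Theorem 9], a statement which does not bound the size of the improvement. We are not aware of any published super-logarithmic ratio, in either model.

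The difficulty lies in the lower bound. The acyclic subgraph bound of [3] and the entropy linear programs of [6, 7] are lower bounds on $\beta(G)$ itself. Rank arguments, such as those comparing minrank with its fractional version [8], apply only to linear codes. By [12], these can be far from optimal.

### 1.1 Definitions, notations and background

All graphs are undirected, and $N[v]=N(v)\cup\{v\}$. For $x\in\{0,1\}^V$ and $S\subseteq V$, let $x_S$ be the restriction of $x$ to $S$. Two words $x,y$ are *confusable* if $x_v\ne y_v$ and $x_{N(v)}=y_{N(v)}$ for some $v$. A set of words is *unconfusable* if it contains no confusable pair. The words that share a codeword form an unconfusable set, so an $n$-vertex graph has an unconfusable set of size at least $2^{n-\ell(G)}$.

Fixing some of the input bits shows that $\ell_t(G)\ge\ell(G)$, and that $\ell_t$ does not increase when passing to an induced subgraph.

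A *linear* code over a finite field $\mathbb F$ has blocks in $\mathbb F^t$ and an $\mathbb F$-linear encoding into $\mathbb F^L$. The *rate* of a code is $L/t$.

Entropy $H$, mutual information $I$ and relative entropy $D$ are measured in bits. We write $d_{TV}(p,p')=\frac12\|p-p'\|_1$, and use Pinsker's inequality in the form $d_{TV}(p,p')\le\sqrt{D(p\|p')}$.

### 1.2 New results

Our main result is that the direct sum property fails by a polynomial factor.

**Theorem 1.1.** *For every sufficiently large $n$ there is an explicit undirected $n$-vertex graph $G$ with the following properties.*

1. *Every index code for $G$ with single-bit blocks, linear or not, has length $\Omega(n^{40/93})$.*
2. *There is a linear index code for $G$ over $GF(2)$ with block length $O(n^{7/93})$ and rate $O(n^{39/93})$.*

*In particular, $\ell(G)/\beta(G)=\Omega(n^{1/93})$.*

In [12], a non-linear code on single bits beats linear codes polynomially. Here a linear code on long blocks beats all codes on single bits polynomially. Putting the two constructions together shows that both resources may be needed at once.

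**Theorem 1.2.** *For every sufficiently large $n$ there is an explicit undirected $n$-vertex graph $G$ for which each of the following has rate at least $n^{1/200}\beta(G)$:*

1. *every linear code, over any finite field and with any block length;*
2. *every code, linear or not, with block length at most $n^{1/200}$.*

The lower bound also survives two other relaxations of the single-bit problem. The first is joint encoding of disjoint copies of $G$, which can reduce the cost per copy [1]. The second is randomization, considered in [3].

**Proposition 1.3.** *Let $G$ be the graph of Theorem 1.1.*

1. *For every $j$, a single-bit index code for $j$ disjoint copies of $G$ has length $\Omega(j\,n^{40/93})$.*
2. *A single-bit code for $G$ with public coins, in which each receiver errs with probability at most $1/3$ on each input, has length $\Omega(n^{40/93}/\log n)$.*

### 1.3 Techniques

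In our block code, each bit of a block is recovered from two broadcast bits, which we call a *row sum* and a *helper sum*. The row sum contains the wanted bit, and the helper sum cancels the unknown bits that come with it. Different receivers pair the two kinds of sums in different ways.

A short single-bit code could afford only a small fraction of the sums of each kind. If it kept fractions $\alpha$ and $\alpha'$, then only a fraction $\alpha\alpha'$ of the pairs would be usable. Long blocks avoid this product, since they can include every sum at a low cost per bit.

An arbitrary code need not contain any of these sums, so the proof must find the product elsewhere. We measure how much a receiver depends on one of its neighbors by an entropy difference, which we call *sensitivity*. The argument has three parts.

- If the code is short, the average sensitivity over a certain family of edges is large.
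- Triangular systems of sets bound the sensitivities on the row side and on the helper side separately, each by much less than one bit. These systems come from a convexity argument, in the spirit of Behrend [4] and Ruzsa and Szemerédi [15].
- The helper side then acts as a uniformly weak channel, and the two bounds multiply.

The last part uses two known tools. One is conditioning on random coordinates to reduce correlations, due to Montanari [13] and Raghavendra and Tan [14]. The other is contraction by the Dobrushin coefficient [10, 11]. We prove the forms that we need.

### 1.4 Organization

Section 2 gives the construction and the block code, and derives Theorem 1.1 from a bound on unconfusable sets. That bound is proved in Section 3. Section 4 proves Theorem 1.2 and Proposition 1.3, and Section 5 lists open problems.

## 2 Linear index codes on long blocks

### 2.1 Proof of Theorem 1.1

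Let $k$ be a large integer, and set
$$q=k^7,\qquad m=k^2,\qquad A=\mathbb Z_{3q}\times\mathbb Z_{3q^2}\times\mathbb Z_{3kq}\times\mathbb Z_{3kq^2},\qquad s=|A|=81k^{44}.$$
For $d\in[k]$ and $x\in\{0,\dots,q-1\}$, let
$$p_d(x)=(x,\;x^2,\;dx,\;dx^2).$$
A *curve* is a pair $B=(d,z)\in[k]\times A$. Its *direction* is $d$, and its *points* are the $q$ elements $z+p_d(x)$ of $A$. Membership and intersection of curves refer to their points. For $a\in A$, we write $B+a=(d,z+a)$.

The vertices of the graph $G_k$ are the tuples $(r,c,B,a)$ with *row* $r\in[m]$, *column* $c\in[m]$, curve $B$ and *shift* $a\in A$. Their number is
$$n_k=m^2ks^2=6561\,k^{93}.$$
Consider the following conditions on two distinct vertices $(r,c,B,a)$ and $(r',c',B',a')$:

- **(E1)** $r=r'$ and $B\cap B'\ne\emptyset$;
- **(E2)** $c\ne c'$ and $(B+a)\cap(B'+a')\ne\emptyset$;
- **(E3)** $r=r'$, $c\ne c'$ and $a=a'$.

The two vertices are adjacent iff (E1) or (E2) holds, and (E3) does not. All three conditions are symmetric, so $G_k$ is undirected.

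**Proposition 2.1.** *The graph $G_k$ has a linear index code over $GF(2)$ with block length $q=k^7$ and rate $162\,k^{39}$.*

**Proposition 2.2.** *For sufficiently large $k$, every unconfusable set for $G_k$ has size less than $2^{\,n_k-k^{40}/50}$.*

To derive the theorem, let $k$ be the largest integer with $n_k\le n$, so that $k=\Theta(n^{1/93})$. Form $G$ by adding to $G_k$ a further $n-n_k$ vertices, each adjacent to all other vertices. Proposition 2.2 gives $\ell(G)\ge\ell(G_k)\ge k^{40}/50$.

For the upper bound, take the code of Proposition 2.1 and XOR all the new blocks into the first $q$ bits of the codeword. An old receiver knows the new blocks and can remove them. A new receiver knows every block except its own, and can therefore read off its own. ∎

### 2.2 Proof of Proposition 2.1

Index the $q$ bits of the vertex $v=(r,c,B,a)$ by the points of its curve, as $x_{v,z}$ for $z\in B$. Put $x_{v,z}=0$ for $z\notin B$. For all $r,c\in[m]$ and $z\in A$, broadcast the row sum and the helper sum
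$$F(r,z)=\bigoplus_{v'\text{ in row }r}x_{v',z},\qquad\quad F'(c,z)=\bigoplus_{\substack{v'=(r',c',B',a')\\ c'\ne c}}x_{v',\,z-a'}.$$
The length is $2ms$, so the rate is $2ms/q=162\,k^{39}$.

To recover $x_{v,z}$ for $z\in B$, the receiver $v=(r,c,B,a)$ computes $F(r,z)\oplus F'(c,z+a)$. The vertex $v$ contributes $x_{v,z}$ to the first sum and nothing to the second.

Any other vertex $v'$ that contributes a bit satisfies (E1) or (E2) with $v$. If it also satisfies (E3), then it contributes the same bit $x_{v',z}$ to both sums, and this bit cancels. Otherwise $v'$ is a neighbor of $v$, and the receiver subtracts its contribution. ∎

### 2.3 Intersections of curves

Two curves *cross* if they have different directions and a common point. The lower bound uses three properties of curves.

**Claim 2.3.**

1. *Two crossing curves have exactly one common point.*
2. *Let $A_0$ be the subgroup of elements of $A$ whose first coordinate is $0$, $q$ or $2q$. For any $d\in[k]$ and $g\in A$, the $s/q$ curves $(d,g+z)$ with $z\in A_0$ partition $A$.*
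3. *If $B$ and $C$ cross, there are $z_1,\dots,z_{s/81}\in A$ such that $(B+z_i)\cap(C+z_j)=\emptyset$ whenever $i<j$.*

*Proof.* Let $\Lambda$ be the set of integer points in $[0,q)\times[0,q^2)\times[0,kq)\times[0,kq^2)$. It has $s/81$ elements and contains every $p_d(x)$. By the choice of the moduli, a sum of at most three differences of elements of $\Lambda$ vanishes in $A$ only if it vanishes in $\mathbb Z^4$.

Two common points of curves of directions $d\ne d'$ give an equation $p_d(x)-p_d(x')=p_{d'}(y)-p_{d'}(y')$, which therefore holds in $\mathbb Z^4$. Its first and third coordinates give $(d-d')(x-x')=0$, so the points coincide. This proves Part 1.

Part 2 holds because the first coordinate of $p_d(x)$ takes each residue modulo $q$ exactly once.

For Part 3, translate both curves so that their common point is $0$. For some $x_0,y_0$ and $d\ne d'$, the points of $B$ and $C$ are then $p_d(x)-p_d(x_0)$ and $p_{d'}(y)-p_{d'}(y_0)$ respectively. The planes $\{(u,du):u\in\mathbb R^2\}$ and $\{(u,d'u):u\in\mathbb R^2\}$ are complementary in $\mathbb R^4$. Hence there is a linear functional $\varphi$ with
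$$\varphi(p_d(x))=2x_0x-x^2,\qquad \varphi(p_{d'}(y))=y^2-2y_0y .$$
List the elements of $\Lambda$ as $z_1,z_2,\dots$ in non-decreasing order of $\varphi$. A common point of $B+z_i$ and $C+z_j$ gives
$$z_i+p_d(x)-p_d(x_0)=z_j+p_{d'}(y)-p_{d'}(y_0)$$
in $A$, and hence in $\mathbb Z^4$. Applying $\varphi$, we get
$$\varphi(z_i)-\varphi(z_j)=(x-x_0)^2+(y-y_0)^2 .$$
If $i<j$, the left side is at most $0$. Then $x=x_0$ and $y=y_0$, so $z_i=z_j$, a contradiction. ∎

## 3 A lower bound for all single-bit codes

In this section we prove Proposition 2.2. Let $V$ be the vertex set of $G_k$, and put $K=k^{40}/50$. Suppose for a contradiction that there is an unconfusable set $\Omega$ with $|\Omega|\ge 2^{|V|-K}$. All implied constants are absolute.

### 3.1 Deficiency and sensitivity

Let $X$ be a random word in $\{0,1\}^V$. The *deficiency* of a set $S\subseteq V$ and its conditional version are
$$\delta(S)=|S|-H(X_S),\qquad \delta(S\mid T)=\delta(S\cup T)-\delta(T).$$
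For disjoint $S$ and $T$ we have $\delta(S\mid T)=|S|-H(X_S\mid X_T)$. This is non-negative, and it does not decrease when $T$ grows while staying disjoint from $S$.

For $S\subseteq T$, the *sensitivity* of $T$ to $S$ is
$$\sigma(S,T)=\delta(T)-\delta(T\setminus S)=\delta(S\mid T\setminus S).$$
We omit braces around single vertices.

**Observation 3.1.**

1. *$\sigma(S,T)$ is non-decreasing in both arguments, and $\sigma(S,T)\le\sum_{w\in S}\sigma(w,T)$.*
2. *If $S$ and $T$ are disjoint, then $\sum_{w\in S}\delta(w\mid T)\le\delta(S\mid T)$.*
3. *If $S_i\subseteq T_i$ for all $i$, and $T_i\cap S_j=\emptyset$ for all $i<j$, then $\sum_i\sigma(S_i,T_i)\le\delta(V)$.*
4. *If $S$ is a random subset of a fixed set $T$, containing each element with probability at most $\theta$, then $\mathbb E\,\delta(S)\le\theta\,\delta(T)$.*

*Proof.* Parts 1 and 2 follow from the monotonicity noted above and the chain rule.

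For Part 3, let $V_i=V\setminus\bigcup_{j>i}S_j$, which contains $T_i$. Then $\sigma(S_i,T_i)\le\sigma(S_i,V_i)=\delta(V_i)-\delta(V_{i-1})$, and the sum telescopes.

For Part 4, order $T$ and let $T_{<w}$ be the set of elements preceding $w$. Then
$$\delta(S)=\sum_{w\in S}\delta(w\mid S\cap T_{<w})\le\sum_{w\in S}\delta(w\mid T_{<w}),$$
and we take expectations. ∎

Part 3 is the argument behind the acyclic subgraph bound of [3], and Part 4 is a form of Shearer's inequality [9].

For two sets $R,T\subseteq V$, put
$$\Delta(R,T)=\delta(R\cup T)+\delta(R\cap T)-\delta(R)-\delta(T)=I(X_{R\setminus T};X_{T\setminus R}\mid X_{R\cap T})\ge0 .$$
The sets of interest are
$$R(r,B)=\{(r,c',B',a'):B'\cap B\ne\emptyset\},$$
$$T(c,B)=\{(r',c',B',a'):c'\ne c,\ (B'+a')\cap B\ne\emptyset\}.$$
For $v=(r,c,B,a)$, let $R_v=R(r,B)$ be its *row side* and $T_v=T(c,B+a)$ its *helper side*. By construction, $N[v]\subseteq R_v\cup T_v$.

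A fixed curve meets at most $q^2$ of the $s$ curves of any given direction. So if $r$ is uniform and $B$ is an independent uniform curve of a given direction, then for every vertex $w$ and column $c$,
$$\Pr[w\in R(r,B)]\le\frac{q^2}{ms}\le k^{-32},\qquad \Pr[w\in T(c,B)]\le\frac{q^2}{s}\le k^{-30}.\tag{1}$$

### 3.2 Decoupling the two sides

We first modify the uniform distribution on $\Omega$, so that the two sides of a typical vertex interact almost only through their intersection.

**Lemma 3.2.** *There is a random word $X\in\{0,1\}^V$ such that:*

1. *$\delta(V)\le4K$;*
2. *$\delta(v\mid N(v))=1$ for at least half of the vertices $v$;*
3. *$\mathbb E_v\,\Delta(R_v,T_v)=O(k^{-21})$, where $v$ is a uniform vertex.*

*Proof.* Let $X^0$ be uniform on $\Omega$, and let $\delta^0$ be its deficiency function, so that $\delta^0(V)\le K$.

For $W\subseteq V$ and a possible value $y$ of $X^0_W$, define $X^{W,y}$ as follows. Condition $X^0$ on $X^0_W=y$, and then replace the coordinates in $W$ by fresh uniform bits. Averaging the deficiency function of $X^{W,y}$ over $y\sim X^0_W$ gives the function $\delta_W(S)=\delta^0(S\mid W)$. Thus $\delta_W$ satisfies Observation 3.1(4), and $\delta_W(V)\le K$. The corresponding average of $\Delta(R,T)$ is
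$$\Delta_W(R,T)=\delta_{W\cup R}(T)-\delta_W(T)+\delta_W(R\cap T).\tag{2}$$

Let $R=R(r,B)$ and $T=T(c,B')$, where $r,c,B,B'$ are uniform and independent. Put $J=\lfloor k^{32}/10\rfloor$. For $0\le j\le J$, let $W_j$ be the union of $j$ further independent copies of $R$, and let $f(j)=\mathbb E\,\delta_{W_j}(T)$. By (1) and Observation 3.1(4),
$$0\le f(j)\le k^{-30}K,\qquad \mathbb E\,\delta_{W_j}(R\cap T)\le k^{-62}K.$$
The set $W_j\cup R$ is independent of $T$ and distributed as $W_{j+1}$. So (2) gives
$$\mathbb E\,\Delta_{W_j}(R,T)\le f(j+1)-f(j)+k^{-62}K .$$
Take $W=W_j$ for a uniform $j\in\{0,\dots,J-1\}$. Then
$$\mathbb E\,\Delta_W(R,T)\le k^{-30}K/J+k^{-62}K=O(k^{-22}).$$

The curves $B$ and $B'$ have the same direction with probability $1/k$. Conditioned on this event, $(R,T)$ is distributed as $(R_v,T_v)$ for a uniform $v$. Since $\Delta_W\ge0$, it follows that $\mathbb E\,\Delta_W(R_v,T_v)=O(k^{-21})$.

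Now choose $W$ and $y$ at random as above, and let $X=X^{W,y}$. The non-negative quantities $\delta(V)$, $|W|$ and $\mathbb E_v\Delta(R_v,T_v)$ have expectations at most $K$, $|V|/10$ and $O(k^{-21})$ respectively. By Markov's inequality, for some $(W,y)$ none of them exceeds four times its bound. This gives Parts 1 and 3.

Since $\Omega$ is unconfusable, $X_v$ is determined by $X_{N(v)\setminus W}$ for each $v\notin W$. As $|W|\le0.4|V|$, Part 2 follows. ∎

From now on, $\delta$, $\sigma$ and $\Delta$ refer to this word $X$.

### 3.3 The average sensitivity is large

A *test pair* consists of vertices $v=(r,c,B,a)$ and $w=(r,c,C,a)$, where $B$ and $C$ cross. These vertices are adjacent, by (E1). A *random test pair* is obtained by choosing $v$ uniformly, and then choosing $C$ uniformly among the curves that cross $B$.

**Lemma 3.3.** *A random test pair satisfies $\mathbb E\,\sigma(w,N[v])\ge\frac13k^{-8}$.*

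*Proof.* Choose a column $c$, a shift $a$, and elements $g_{r,d}\in A$ for $r\in[m]$ and $d\in[k]$, all uniformly and independently. Let
$$\mathcal F=\{(r,c,(d,g_{r,d}+z),a):r\in[m],\ d\in[k],\ z\in A_0\},\qquad |\mathcal F|=mks/q=81k^{40}.$$
Two members of $\mathcal F$ are adjacent iff they lie in the same row and their curves meet. By Parts 1 and 2 of Claim 2.3, each member has exactly $(k-1)q$ neighbors in $\mathcal F$, and it forms a test pair with each of them.

A uniform member $v$ of $\mathcal F$ is uniform in $V$. Given $v$, each vertex that forms a test pair with it lies in $\mathcal F$ with probability $1/q$. Hence $v$ and a uniform neighbor of $v$ in $\mathcal F$ form a random test pair.

For $v\in\mathcal F$, Observation 3.1(1) and the inequality $\delta(N(v))\ge\delta(N(v)\setminus\mathcal F)$ give
$$\begin{aligned}\sum_{w\in N(v)\cap\mathcal F}\sigma(w,N[v])&\ge\delta(N[v])-\delta\big((N(v)\setminus\mathcal F)\cup\{v\}\big)\\&\ge\delta(v\mid N(v))-\delta(v\mid N(v)\setminus\mathcal F).\end{aligned}$$
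By Observation 3.1(2),
$$\sum_{v\in\mathcal F}\delta(v\mid N(v)\setminus\mathcal F)\le\sum_{v\in\mathcal F}\delta(v\mid V\setminus\mathcal F)\le\delta(V)\le4K.$$
Averaging over $v$ and $\mathcal F$, and using Lemma 3.2(2), we obtain
$$(k-1)q\cdot\mathbb E\,\sigma(w,N[v])\ge\frac12-\frac{4K}{81k^{40}}\ge\frac13 .$$
As $(k-1)q\le k^8$, the lemma follows. ∎

### 3.4 Weak channels

We now come to the step where two small quantities are multiplied. The next claim is the $\chi^2$ case of the contraction theorem of [10].

**Claim 3.4.** *Let $Y$ and $Z$ be finite random variables. Suppose that the conditional laws of $Z$, given any two possible values of $Y$, are at total variation distance at most $\eta$. Then $\operatorname{Var}\mathbb E[b(Y)\mid Z]\le\eta\operatorname{Var}b(Y)$ for every real function $b$.*

*Proof.* Define $(\Psi b)(y)=\mathbb E\big[\,\mathbb E[b(Y)\mid Z]\;\big|\;Y=y\big]$. The operator $\Psi$ is self-adjoint on $L^2$ of the law of $Y$. It fixes constants, and $\langle b,\Psi b\rangle=\mathbb E\big(\mathbb E[b(Y)\mid Z]\big)^2$.

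Write $\operatorname{osc}$ for the maximum of a function minus its minimum. The hypothesis gives
$$\operatorname{osc}(\Psi b)\le\eta\operatorname{osc}\big(\mathbb E[b(Y)\mid Z]\big)\le\eta\operatorname{osc}(b).$$
So every eigenvalue of $\Psi$ on the functions of mean zero is at most $\eta$, which proves the claim. ∎

This claim needs a channel that is weak for all inputs, while entropy bounds give weakness only on average. The following notation measures the difference between the two.

Let $T^*\subseteq T\subseteq V$. Let $p$ be the law of $X_T$, and let $\tilde p$ be its law after the coordinates in $T^*$ are replaced by fresh uniform bits. Since $D(p\|\tilde p)=\sigma(T^*,T)$, we have
$$\tau:=d_{TV}(p,\tilde p)\le\sqrt{\sigma(T^*,T)}.\tag{3}$$
The measure $\nu=\min(p,\tilde p)$ has mass $1-\tau>0$. For $S\subseteq T$, let $U$ be the uniform distribution on $\{0,1\}^S$. Denoting marginals by subscripts, put
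$$\zeta(S)=\|p_S-U\|_1+\|\tilde p_S-U\|_1+\|\nu_S-(1-\tau)U\|_1.\tag{4}$$

**Lemma 3.5.** *In this setting, let $R\subseteq V$, $S=R\cap T$, $w\in R\setminus T$ and $M\subseteq S\cap T^*$. Write $M^+=M\cup\{w\}$. Then*
$$\delta\big(w\mid(R\cup T)\setminus M^+\big)\le2\,\delta(w\mid R\setminus M^+)+4\tau\,\sigma(w,R)+4\sqrt{\Delta(R,T)}+8\,\zeta(S).$$

*Proof.* Let $Z=T\setminus R$. For $y$ in the support of $p_S$, let $p(\cdot\mid y)$ and $\tilde p(\cdot\mid y)$ be the conditional laws of the coordinates in $Z$, given the value $y$ on $S$. Both are defined, since the support of $\tilde p$ contains that of $p$. Because $M\subseteq T^*$, the law $\tilde p(\cdot\mid y)$ depends only on $y_{S\setminus M}$.

Let $\rho(y)$ be the total variation distance between these two laws, and let $\lambda(y)=\max(p_S(y),\tilde p_S(y))$. Then
$$1-\rho(y)=\sum_z\min\big(p(z\mid y),\tilde p(z\mid y)\big)\ge\frac{\nu_S(y)}{\lambda(y)} .$$
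Hence $p_S(y)\rho(y)\le\lambda(y)-\nu_S(y)$, and so
$$p_S(y)\big(\rho(y)-\tau\big)\le|\tilde p_S(y)-p_S(y)|+|(1-\tau)p_S(y)-\nu_S(y)|.$$
Summing the positive parts and using the triangle inequality gives
$$\sum_yp_S(y)\big(\rho(y)-\tau\big)_+\le2\zeta(S).\tag{5}$$

Define a channel $\kappa$ from $\{0,1\}^S$ to $\{0,1\}^Z$ by
$$\kappa(\cdot\mid y)=\begin{cases}p(\cdot\mid y)&\text{if }\rho(y)\le\tau,\\[2pt] \frac{\tau}{\rho(y)}\,p(\cdot\mid y)+\big(1-\frac{\tau}{\rho(y)}\big)\tilde p(\cdot\mid y)&\text{otherwise.}\end{cases}$$
The law $\kappa(\cdot\mid y)$ is within distance $\tau$ of $\tilde p(\cdot\mid y)$, and at distance $(\rho(y)-\tau)_+$ from $p(\cdot\mid y)$.

Let $P$ be the law of $X_{R\cup T}$. Let $P'$ be obtained by sampling $X_R$ from its true law and then sampling $X_Z$ from $\kappa(\cdot\mid X_S)$. Using $p(\cdot\mid X_S)$ in place of $\kappa$ gives a law $P''$ with $D(P\|P'')=\Delta(R,T)$. So Pinsker's inequality and (5) yield
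$$d_{TV}(P,P')\le\sqrt{\Delta(R,T)}+2\zeta(S).\tag{6}$$

Let $\xi=(-1)^{X_w}$. For $Q\subseteq(R\cup T)\setminus\{w\}$, put
$$\pi(Q)=\mathbb E\big(\mathbb E[\xi\mid X_Q]\big)^2=\max_{|f|\le1}\mathbb E\big[2\xi f(X_Q)-f(X_Q)^2\big],$$
computed under $P$. Define $\pi'(Q)$ in the same way under $P'$. The expression in square brackets lies in $[-3,1]$, so
$$|\pi(Q)-\pi'(Q)|\le4\,d_{TV}(P,P').\tag{7}$$
The binary entropy function $h$ satisfies $u^2/2\le1-h\big(\frac{1+u}2\big)\le u^2$ for $|u|\le1$. Therefore
$$\delta(w\mid Q)\le\pi(Q)\le2\,\delta(w\mid Q).\tag{8}$$

Now work under $P'$, and condition on the value of $X_{R\setminus M^+}$. This fixes $X_{S\setminus M}$. The variables $\xi\to X_M\to X_Z$ then form a Markov chain, and all the conditional laws of $X_Z$ given $X_M$ are within $\tau$ of a single law. Apply Claim 3.4 with $\eta=2\tau$ and $b(X_M)=\mathbb E[\xi\mid X_M]$. Still under this conditioning, we get
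$$\mathbb E\big(\mathbb E[\xi\mid X_Z]\big)^2\le(\mathbb E\,\xi)^2+2\tau\,\mathbb E\,b(X_M)^2 .$$
Average over $X_{R\setminus M^+}$. Since $P$ and $P'$ have the same marginal on $R$,
$$\pi'\big((R\cup T)\setminus M^+\big)\le\pi(R\setminus M^+)+2\tau\,\pi(R\setminus\{w\}).$$
Combining this with (6), (7) and (8) proves the lemma. ∎

### 3.5 The average sensitivity is small

Fix a test pair $v=(r,c,B,a)$, $w=(r,c,C,a)$. Let $R=R_v$ and $T=T_v$, and define
$$\begin{aligned}
M&=\{(r,c',C,a):c'\ne c\},\\
R^*&=\{(r,c',C,a'):c'\in[m],\ a'\in A\},\\
T^*&=\{(r',c',C',a'):c'\ne c,\ C'+a'=C+a\}.
\end{aligned}$$
Since $B$ and $C$ meet, we have $M^+=M\cup\{w\}\subseteq R^*\subseteq R$ and $M\subseteq T^*\subseteq T$. Also $w\notin T$, as $w$ lies in column $c$. Put
$$e=\sigma(R^*,R),\qquad e'=\sigma(T^*,T).$$
Note that $e$ depends only on $(r,B,C)$, and $e'$ depends only on $(c,B+a,C+a)$.

By (E3), the set $M$ is disjoint from $N[v]$. Thus $N[v]\setminus\{w\}\subseteq(R\cup T)\setminus M^+$. Lemma 3.5, together with (3) and the bound $\sigma(w,R)\le e$, gives
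$$\sigma(w,N[v])\le2\,\delta(w\mid R\setminus M^+)+4e\sqrt{e'}+4\sqrt{\Delta(R,T)}+8\,\zeta(R\cap T).\tag{9}$$
We bound the expectation of each term for a random test pair.

**Claim 3.6.** *We have $\mathbb E\,e\le0.08\,k^{-6}$ and $\mathbb E\big[e\sqrt{e'}\,\big]\le(0.08)^{3/2}k^{-8}$.*

*Proof.* Condition on the translation class of $(B,C)$, and let $(B_0,C_0)$ be a representative. Then
$$(B,C)=(B_0+g,\,C_0+g),\qquad (B+a,\,C+a)=(B_0+g',\,C_0+g'),$$
where $r,c,g,g'$ are uniform and independent. So $e=e(r,g)$ and $e'=e'(c,g')$ are independent.

Take $z_1,\dots,z_{s/81}$ from Claim 2.3(3) for $(B_0,C_0)$, and fix $g\in A$. List the pairs of sets $R^*\subseteq R$ corresponding to the parameters $(r,g+z_i)$, ordered first by $r$ and then by $i$. Each set $R$ is disjoint from all later sets $R^*$, because either their rows differ or their curves are disjoint. By Observation 3.1(3),
$$\sum_{r,i}e(r,g+z_i)\le4K .$$
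In the same way, for each fixed column $c$, the pairs $T^*\subseteq T$ give
$$\sum_ie'(c,g+z_i)\le4K.$$
Averaging over $g$, we obtain in every translation class
$$\mathbb E\,e\le\frac{81\cdot4K}{ms}=0.08\,k^{-6},\qquad \mathbb E\,e'\le\frac{81\cdot4K}{s}=0.08\,k^{-4}.$$
The claim follows by independence and Jensen's inequality. ∎

**Claim 3.7.** *We have $\mathbb E\,\zeta(R\cap T)=O(k^{-11})$.*

*Proof.* Condition on $(c,B+a,C+a)$. This fixes $T$, $T^*$, $p$, $\tilde p$ and $\nu$. The row $r$ remains uniform, and $B$ is an independent uniform curve of a given direction. By (1), the set $S=R\cap T$ contains each element of $T$ with probability at most $k^{-32}$.

Let $\mu$ be any fixed distribution on $\{0,1\}^T$, with deficiency function $\delta_\mu$. Since $D(\mu_S\|U)=\delta_\mu(S)$, Pinsker's inequality and Observation 3.1(4) give
$$\mathbb E\,\|\mu_S-U\|_1\le2k^{-16}\sqrt{\delta_\mu(T)}.$$
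We apply this to $p$, to $\tilde p$ and to $\nu/(1-\tau)$. The first two have deficiency at most $\delta(T)$.

For $\mu=\nu/(1-\tau)$, the law $p$ is a mixture of $\mu$, with weight $1-\tau$, and another distribution. Hence $H(p)\le1+(1-\tau)H(\mu)+\tau|T|$, that is,
$$(1-\tau)\,\delta_\mu(T)\le\delta(T)+1.$$
So each of the three terms in (4) has conditional expectation at most $2k^{-16}\sqrt{\delta(T)+1}$.

Finally, (1) and Observation 3.1(4) give $\mathbb E\,\delta(T)\le k^{-30}\cdot4K\le k^{10}$. Jensen's inequality completes the proof. ∎

It remains to treat the first term of (9). The sets $R$ and $M^+$ do not depend on the column $c$. As $c$ ranges over $[m]$, the vertex $w$ ranges over $M^+$. By Parts 2 and 1 of Observation 3.1,
$$\mathbb E_c\,\delta(w\mid R\setminus M^+)\le\frac{\sigma(M^+,R)}m\le\frac e{k^2}.$$

Take expectations in (9), using this bound, Claims 3.6 and 3.7, and Lemma 3.2(3). For large $k$,
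$$\mathbb E\,\sigma(w,N[v])\le\big(0.16+4\cdot(0.08)^{3/2}\big)k^{-8}+O(k^{-21/2})<0.26\,k^{-8}.$$
This contradicts Lemma 3.3, and Proposition 2.2 follows. ∎

## 4 Other coding models

### 4.1 Proof of Theorem 1.2

We use the following result of Lubetzky and Stav [12, Section 3.1]. For every $\varepsilon>0$ and all sufficiently large $N$, there is an explicit undirected $N$-vertex graph $\Gamma$ such that the disjoint union of $\Gamma$ and its complement satisfies $\ell(\Gamma+\overline\Gamma)\le N^\varepsilon$.

Take $\varepsilon=1/3$ and $N=\lfloor n/4\rfloor$. Let $G$ be the disjoint union of $\Gamma$, $\overline\Gamma$ and the graph of Theorem 1.1 on $n-2N$ vertices. Encoding the parts separately gives $\beta(G)=O(n^{39/93})$.

For Part 1 we use the block version of the tensor argument in [12, Claim 2.5]; see also [8]. Consider a linear code with block length $t$ and length $L$. Each block $x_v$ is determined by the codeword and $x_{N(v)}$, and is therefore a linear function of them.

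Restricting to $\Gamma$, we obtain an $N\times N$ array of $t\times t$ blocks, of rank at most $L$. Its diagonal blocks are identity matrices, and its blocks at distinct non-adjacent vertices are zero. The same holds for $\overline\Gamma$. In the tensor product of these two matrices, the block rows and columns indexed by the pairs $(v,v)$ form an identity matrix of order $Nt^2$. Hence $L^2\ge Nt^2$, and the rate is at least $\sqrt N$. Since $\frac12-\frac{39}{93}>\frac1{200}$, Part 1 follows.

For Part 2, a code with block length $t\le n^{1/200}$ has rate at least $\ell(G)/t=\Omega(n^{40/93-1/200})$. This suffices, since $\frac1{93}>\frac2{200}$. ∎

### 4.2 Proof of Proposition 1.3

It is enough to prove both bounds for the induced subgraph $G_k$. Let $\gamma$ be the largest size of an unconfusable set for $G_k$. By [1, Theorem 1.1], a code for $j$ disjoint copies has at least $(2^{n_k}/\gamma)^j$ codewords. So Part 1 follows from Proposition 2.2.

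For Part 2, take a randomized code of length $L$. Repeat it $O(\log n)$ times independently, and let each receiver take a majority vote. For every input, all receivers are then simultaneously correct with probability at least $1/2$.

Fix the coins so that all receivers are correct on at least half of the inputs. Among these inputs, those sharing a codeword form an unconfusable set. Hence $\gamma\ge2^{\,n_k-1-O(L\log n)}$, and Proposition 2.2 gives $L=\Omega(k^{40}/\log n)$. ∎

## 5 Concluding remarks and open problems

- We have not optimized the exponent $1/93$, and it is far from the trivial upper bound of $1$. Can $\ell(G)/\beta(G)$ be as large as $n^{1-o(1)}$?

- In our examples, both $\ell(G)$ and $\beta(G)$ are polynomially large. Is $\ell(G)$ always bounded by a polynomial in $\beta(G)$ and $\log n$?

- An index coding instance is a network coding instance with a single edge of finite capacity (see [1]). By Theorem 1.2, codes over message alphabets of size up to $2^{n^{1/200}}$ can therefore require polynomially more capacity on that edge than the optimum. Can such a loss persist for blocks whose length is exponential in a power of $n$?

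- The proof of Proposition 2.2 depends on the long triangular systems of Claim 2.3, and dense random graphs have no such systems. The question from [12] of determining $\ell(G)$ for $G\sim\mathcal G(n,\frac12)$ is not settled here.

## References

[1] N. Alon, A. Hassidim, E. Lubetzky, U. Stav and A. Weinstein, Broadcasting with side information, *Proc. 49th FOCS*, 2008. arXiv:0806.3246.

[2] Undecidability of bag query containment and unconditional linear information inequalities, preprint, arXiv:2612.24918, 2026.

[3] Z. Bar-Yossef, Y. Birk, T. S. Jayram and T. Kol, Index coding with side information, *Proc. 47th FOCS*, 2006.

[4] F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, *Proc. Nat. Acad. Sci. USA* 32 (1946).

[5] Y. Birk and T. Kol, Coding on demand by an informed source (ISCOD) for efficient broadcast of different supplemental data to caching clients, *IEEE Trans. Inform. Theory* 52 (2006).

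[6] A. Blasiak, R. Kleinberg and E. Lubetzky, Index coding via linear programming, arXiv:1004.1379, 2010.

[7] A. Blasiak, R. Kleinberg and E. Lubetzky, Lexicographic products and the power of non-linear network coding, *Proc. 52nd FOCS*, 2011. arXiv:1108.2489.

[8] B. Bukh and C. Cox, On a fractional version of Haemers' bound, *IEEE Trans. Inform. Theory* 65 (2019).

[9] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, Some intersection theorems for ordered sets and graphs, *J. Combin. Theory Ser. A* 43 (1986).

[10] J. E. Cohen, Y. Iwasa, Gh. Rautu, M. B. Ruskai, E. Seneta and Gh. Zbaganu, Relative entropy under mappings by stochastic matrices, *Linear Algebra Appl.* 179 (1993).

[11] R. L. Dobrushin, Central limit theorem for nonstationary Markov chains I, *Theory Probab. Appl.* 1 (1956).

[12] E. Lubetzky and U. Stav, Non-linear index coding outperforming the linear optimum, *Proc. 48th FOCS*, 2007. arXiv:0806.1919.

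[13] A. Montanari, Estimating random variables from random sparse observations, *European Trans. Telecommunications* 19 (2008).

[14] P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, *Proc. 23rd SODA*, 2012.

[15] I. Z. Ruzsa and E. Szemerédi, Triple systems with no six points carrying three triangles, *Colloq. Math. Soc. János Bolyai* 18 (1978).
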